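\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Long-time asymptotics and persistent wave trains for the Sasa-Satsuma equation with non-vanishing boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Sasa-Satsuma equation with nonzero boundary values of equal modulus and possibly different phases. The initial data are smooth, are constant on two half-lines, and satisfy two open and dense conditions. Multiple eigenvalues, spectral singularities and eigenvalues embedded in the branch cut are allowed. The reduction symmetry makes the scattering coefficient $a_{22}$ real on the cut, so its sign changes there survive perturbation. From a $3\times3$ Riemann-Hilbert problem we derive the leading long-time behavior on all but finitely many rays. It is an explicit quasi-periodic wave whose phases are selected by the sign of $a_{22}$. The solution settles to a constant on all these rays if and only if $a_{22}\ge0$ on the cut. Otherwise non-decaying wave trains fill a region of width proportional to $t$. Soliton resolution therefore fails on an open set of data, which contains compactly supported perturbations of a constant that are arbitrarily small in any $H^s$. Three kinds of examples are given.
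\end{abstract}

\section{Introduction}

The Sasa-Satsuma (SS) equation
\begin{equation}\label{SS}
q_t+q_{xxx}+6|q|^2q_x+3q(|q|^2)_x=0
\end{equation}
comes from an integrable case of the higher-order nonlinear Schr\"odinger equation for short optical pulses \cite{KH,SS}. For decaying data its long-time behavior was obtained in \cite{LGX,HL}. On a nonzero background many exact solutions are known, among them periodic waves \cite{NY} and resonant solitons \cite{XLL}. Wen and Fan \cite{WF} adapted the inverse scattering transformation of Kraus, Biondini and Kova\v{c}i\v{c} \cite{KBK} to \eqref{SS}, and obtained a Riemann-Hilbert (RH) problem and an $N$-soliton formula. The coupled mKdV equation was treated similarly in \cite{ZTY}. These works take parallel boundary vectors and simple eigenvalues off the continuous spectrum. Long-time asymptotics on a nonzero background have recently been established for the defocusing \cite{GZW} and focusing \cite{ZGXJ} Manakov systems. The latter has the same spatial spectral problem as \eqref{SS}, and \cite{ZGXJ} assumes parallel boundary vectors and zero-free analytic scattering coefficients. We know of no earlier long-time result for \eqref{SS} on a nonzero background.

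In this article we take smooth initial data with
\begin{equation}\label{bc}
q(x,0)=q_\pm=e^{i\alpha_\pm}/\sqrt2\quad\text{for }\pm x\ge L,\qquad \Delta=\alpha_+-\alpha_- .
\end{equation}
The common modulus is fixed by scaling, and the branch points are then $k=\pm i$. The parallel case of \cite{WF} is $q_+=\pm q_-$. Let $a(k)$ be the scattering coefficient $a_{22}$; it is computed from the elementary system \eqref{ode} below. Our only further assumptions are
\begin{equation}\label{gen}
\cos\Delta\ne0,\qquad a(i)\neq0 .
\end{equation}
Both are open and dense (see section 9.1).

The SS reduction gives a symmetry $k\mapsto-\bar k$, not used in \cite{WF}, which makes $a$ real on the branch cut. Zeros of $a$ on the cut therefore cannot be dismissed as non-generic. We show that they govern the solution on the rays $x/t=v$, as follows.
\begin{itemize}
\item[$\blacktriangle$] A sign change of $a$ at $i\kappa$, $0<\kappa<1$, generates the periodic wave \eqref{W1}, of amplitude $2\kappa$ relative to the background, for $v$ between $4\kappa^2$ and $12\kappa^2-6$.
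\item[$\blacktriangle$] If $|v|<6$ and $a(i\kappa_0)<0$, where $\kappa_0=\sqrt{(6+v)/12}$, there is one more such wave, with parameter $\kappa_0$.
\item[$\blacktriangle$] On all but finitely many rays, $q$ is asymptotic to the nonlinear superposition of exactly these waves (Theorem \ref{main}).
\end{itemize}
In particular, if $a$ is negative somewhere on the cut, then $\int(|q|^2-\frac12)^2dx$ grows at least linearly in $t$ (Corollary \ref{crit}). This happens even when $q_+=q_-$ and the perturbation is small. The wave with parameter $\kappa_0$ is the contact, or trigonometric, undular bore of Whitham theory \cite{Mar,Kam}. In the scalar mKdV equation that bore needs boundary values of opposite sign.

Our local deformations follow Deift and Zhou \cite{DZ}. Describing all singularities through an entire solution of the Lax pair is an idea of Bilman and Miller \cite{BM}. Parabolic cylinder parametrices with complex exponent appear in \cite{RS}, and with variable exponent in \cite{KKMST}. We replace the usual small-norm estimate by a normal family argument. It needs no assumption on multiplicities, but it gives no rate of convergence, and we do not describe the excluded rays.

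The article is arranged as follows. Sections 2--4 treat the spectral problem, its symmetries and the behavior at $k=\infty$. In section 5 we formulate the RH problem and show that the solution is global. Section 6 contains the limiting waves. In section 7 we analyze the discrete spectrum and the branch cut. Section 8 states and proves the main theorem, and section 9 gives examples.

\section{Spectral Analysis}
\subsection{Lax Pair}
Put $u=\sqrt2(\Re q,\Im q)^T$. Then \eqref{SS} becomes
\begin{equation}\label{veq}
u_t+u_{xxx}+3(|u|^2I+uu^T)u_x=0,
\end{equation}
with boundary values $u_\pm=(\cos\alpha_\pm,\sin\alpha_\pm)^T$. We write $u_\pm^\perp=(-\sin\alpha_\pm,\cos\alpha_\pm)^T$.

The coefficient of $u_x$ is a symmetric matrix, so the classical energy method \cite{Kato} applies to $u-u(\cdot,0)$. It gives a unique smooth solution on a maximal interval $[0,t^*)$, with $u(\cdot,t)-u(\cdot,0)$ in the Schwartz class. Moreover $t^*<\infty$ only if $|u|+|u_x|$ is unbounded.

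After a constant unitary conjugation, the Lax pair of \cite{SS,WF} is $\Phi_x=X\Phi$, $\Phi_t=T\Phi$, where
\begin{gather*}
X=-ik\Lambda+Q,\qquad \Lambda=\diag(1,1,-1),\qquad Q=\begin{pmatrix}0&u\\-u^T&0\end{pmatrix},\\
T=-4ik^3\Lambda+4k^2Q+2ik\Lambda(Q_x-Q^2)+2Q^3-Q_{xx}+[Q_x,Q].
\end{gather*}
Let $F(x,t,k)$ be the solution with $F(0,0,k)=I$. It is entire in $k$, unitary for real $k$, and satisfies $\overline{F(-\bar k)}=F(k)$. We denote the standard basis by $e_j$ and the matrix units by $E_{jl}$.

\subsection{Riemann Surface}
Let $\lambda^2=k^2+1$ and $z=k+\lambda$, so that $k=(z-z^{-1})/2$ and $\lambda=(z+z^{-1})/2$. Put
\[
\Sigma=i[0,1],\qquad D=\C^+\setminus\Sigma .
\]
We identify $D$ with $\{\Im\lambda>0\}$ and with $\{|z|>1,\ \Im z>0\}$. The two sides of $\Sigma$ correspond to $-1\le\lambda\le1$, or to the upper unit semicircle in $z$. Define
\[
\Gamma=\begin{pmatrix}1&0&-i/z\\0&1&0\\-i/z&0&1\end{pmatrix},\qquad \gamma=\det\Gamma=1+z^{-2},\qquad \Theta=\diag(-\theta,-\eta,\theta),
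\]
where $\theta=\lambda x+(4\lambda^3-6\lambda)t$ and $\eta=kx+4k^3t$. We record that
\begin{equation}\label{phases}
\eta+\theta=zx+(z^3-3z)t,\qquad \eta-\theta=-z^{-1}x-(z^{-3}-3z^{-1})t .
\end{equation}
If $X_0,T_0$ are the Lax matrices of $u=(1,0)^T$, then $\Gamma e^{i\Theta}\Gamma^{-1}=e^{xX_0+tT_0}$, which is entire in $k$.

\subsection{Analyticity}
Let $R_\pm\in SO(3)$ have the columns $(u_\pm,0)$, $(u_\pm^\perp,0)$, $e_3$. Set
\[
F_\pm=F(x,t,k)F(\pm L,0,k)^{-1}R_\pm e^{\pm LX_0},\qquad \Phi_\pm=F_\pm\Gamma,\qquad \mu_\pm=\Phi_\pm e^{-i\Theta}.
\]
We denote the columns of $\Phi_\pm$ and $\mu_\pm$ by $\psi_j^\pm$ and $\mu_j^\pm$. They are analytic for $z\neq0$. For real $k$, the $\Phi_\pm$ are the usual Jost solutions, for which $\mu_\pm\to R_\pm\Gamma$ as $x\to\pm\infty$. Indeed, those solve both Lax equations and agree with $\Phi_\pm$ at $t=0$.

The scattering matrix is defined by $\Phi_-=\Phi_+A$. It is independent of $(x,t)$, and $\det A=1$. We write
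\[
A=(a_{jl}),\qquad A^{-1}=B=(b_{jl}),\qquad a=a_{22},\qquad b=b_{33}.
\]
The matrix $\Gamma A\Gamma^{-1}=F_+^{-1}F_-$ is entire in $k$. Since $\Gamma$ commutes with $E_{22}$, the function $a$ is entire as well. For $k=i\kappa$ and $t=0$, the vector $\mu_2^-=(\mathbf w,w_3)$ solves a real system, which gives
\begin{equation}\label{ode}
\begin{gathered}
\mathbf w'=w_3\,u(x,0),\qquad w_3'=-2\kappa w_3-u(x,0)\cdot\mathbf w,\\
\mathbf w(-L)=u_-^\perp,\qquad w_3(-L)=0,\qquad a(i\kappa)=u_+^\perp\cdot\mathbf w(L).
\end{gathered}
\end{equation}

\subsection{Auxiliary Eigenfunctions}
The cofactor formulas for $B$ give $a=bb_{11}-b_{13}b_{31}$ and
\[
\chi:=a\psi_1^--a_{21}\psi_2^-=b\psi_1^+-b_{31}\psi_3^+,\qquad
\hat\chi:=a\psi_3^--a_{23}\psi_2^-=b_{11}\psi_3^+-b_{13}\psi_1^+ .
\]
Our basic object is
\begin{equation}\label{M}
M=(\chi,\psi_2^-,\psi_3^+)e^{-i\Theta}=\Phi_+Ce^{-i\Theta},\qquad
C=\begin{pmatrix}b&a_{12}&0\\0&a&0\\-b_{31}&a_{32}&1\end{pmatrix}.
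\end{equation}
It is analytic in $D$, and $\det M=\gamma ab$. Near the cut we use two other matrices.

\begin{lemma}\label{G}
Let $C_+=I+(A-I)E_{22}$ and $C_-=aI+E_{22}(I-A)$. Then $G_\pm=\Phi_\pm C_\pm e^{-i\Theta}\Gamma^{-1}$ are entire in $k$, with $\det G_+=a$ and $\det G_-=a^2$. Moreover
\begin{equation}\label{MG}
\begin{split}
M&=G_+\Gamma\,\diag(b,1,1)\,\big(I-b_{31}e^{2i\theta}E_{31}\big)\\
&=G_-\Gamma\,\diag(1,1,b/a)\,\big(I+a^{-1}b_{13}e^{-2i\theta}E_{13}\big).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
$G_\pm$ is the product of the entire matrices $F_\pm$, $\Gamma C_\pm\Gamma^{-1}$ and $\Gamma e^{-i\Theta}\Gamma^{-1}$. We have $\Phi_+C_+=(\psi_1^+,\psi_2^-,\psi_3^+)$ and $\Phi_-C_-=(\chi,\psi_2^-,\hat\chi)$. So \eqref{MG} follows from $\chi=b\psi_1^+-b_{31}\psi_3^+$ and $a\psi_3^+=b\hat\chi+b_{13}\chi$.
\end{proof}

\section{Symmetries}
Let $\Upsilon=\diag(\gamma,1,\gamma)$ and $\Pi(z)=E_{22}+iz(E_{13}+E_{31})$.

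\begin{lemma}\label{sym}
The Jost solutions satisfy
\[
\Phi_\pm^\dagger\Phi_\pm=\Upsilon\ \ (k\in\R),\qquad \Phi_\pm(-1/z)=\Phi_\pm(z)\Pi(z),\qquad \overline{\Phi_\pm(-\bar z)}=\Phi_\pm(z).
\]
In particular $b_{11}(z)=b(-1/z)$ and $b_{13}(z)=b_{31}(-1/z)$. On the cut, $a$ is real and
\begin{equation}\label{cutsym}
b_{11}=\bar b,\quad b_{13}=\bar b_{31},\quad |a_{12}|=|a_{32}|,\quad |a_{21}|=|a_{23}|,\quad a=|b|^2-|b_{31}|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The three identities hold for $\Gamma$, and the factor $F_\pm$ preserves them. For $|z|=1$ we have $-\bar z=-1/z$, so that $\bar A=\Pi^{-1}A\Pi$ and $\bar B=\Pi^{-1}B\Pi$.
\end{proof}

By the first identity, $\mu_\pm$, $A$, $B$, $G_\pm$ and $M$ are bounded for real $k$, uniformly in $(x,t)$. Also
\begin{equation}\label{jump}
M^\dagger M=e^{i\Theta}Ve^{-i\Theta},\qquad V=C^\dagger\Upsilon C,\qquad k\in\R\setminus\{0\}.
\end{equation}

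\section{Asymptotic Behavior as $k\to\infty$}
We use the following standard facts. They come from the Volterra equations by integration by parts (cf.\ \cite{KBK,WF}), and need no relation between $u_+$ and $u_-$. Fix $(x,t)$ and let $k\to\infty$ in $\overline D$. Then
\begin{equation}\label{volt}
\mu_3^+\to e_3,\quad \mu_2^-\to R_-e_2,\quad \mu_3^+\times\mu_1^+\to R_+e_2,\quad \mu_1^-\times\mu_2^-\to e_3,
\end{equation}
and for $t=0$ this is uniform in $x$. More precisely, $\mu_3^+=e_3+f_1/k+f_2/k^2+O(k^{-3})$. Writing $f_j=(\mathbf f_j,f_{j3})$, the $x$-equation gives
\begin{equation}\label{rec}
u=2i\mathbf f_1,\qquad u_x=4\mathbf f_2+2if_{13}u .
\end{equation}
Since the data are smooth, the entries $(j,3)$ and $(3,j)$, $j=1,2$, of $A$ and $B$ are $O(k^{-\infty})$ as $k\to\pm\infty$.

The functions $a$, $b$ and the first column $M_1$ of $M$ are given by
\begin{gather*}
\gamma a=(\mu_3^+\times\mu_1^+)\cdot\mu_2^-,\qquad \gamma b=(\mu_1^-\times\mu_2^-)\cdot\mu_3^+,\\
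\gamma M_1=(\mu_3^+\times\mu_1^+)\times(\mu_1^-\times\mu_2^-).
\end{gather*}
Evaluating $A=\Phi_+^{-1}\Phi_-$ at $(x,t)=(\pm L,0)$ gives
\begin{gather*}
a_{12}=e^{iL/z}\big(\Gamma^{-1}R_+^T\mu_2^-(L,0)\big)_1,\\
\gamma a_{21}=e^{iL/z}(\mu_3^+\times\mu_1^+)(-L,0)\cdot R_-\Gamma e_1.
\end{gather*}
Hence, as $k\to\infty$ in $\overline D$,
\begin{equation}\label{lim}
\begin{gathered}
a\to\cos\Delta,\qquad b\to1,\qquad a_{12}\to\sin\Delta,\qquad a_{21}\to-\sin\Delta,\\
M\to(R_+e_1,R_-e_2,e_3).
\end{gathered}
\end{equation}
By \eqref{gen}, $ab$ has finitely many zeros in $\overline D$. For large $r$ it is bounded away from zero on $\Omega_r=\{\Im k\ge0,\ |k|\ge r\}$. There we define
\begin{align*}
N_+&=\Big(\frac{M_1}b,\ \frac{M_2}a-\frac{a_{12}}{ab}e^{i(\eta-\theta)}M_1,\ M_3\Big),\\
N_-&=\Big(\frac{M_1}a+\frac{a_{21}}ae^{i(\theta-\eta)}M_2,\ M_2,\ M_3\Big).
\end{align*}

\begin{lemma}\label{inf}
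Fix a sign. Suppose that $M$ and $e^{\pm i(\eta-\theta)}$ are bounded on $\Omega_r$, uniformly for $(x,t)$ in some set. Then on this set
\[
N_\pm=R_\pm+N^{(1)}/k+N^{(2)}/k^2+O(k^{-3}),\qquad k\to i\infty,
\]
with uniformly bounded coefficients and remainder. In particular $u$ and $u_x$ are uniformly bounded.
\end{lemma}
\begin{proof}
The matrix $N=N_\pm$ and its inverse are uniformly bounded on $\Omega_r$. By \eqref{lim}, $N\to R_\pm$ for fixed $(x,t)$. On the real axis
\[
N_+=\mu_++O(k^{-\infty}),\qquad N_-=(\mu_1^-,\mu_2^-,b\mu_3^-)+O(k^{-\infty}),
\]
and $|b|=1+O(k^{-\infty})$. Thus $N^\dagger N=\Upsilon+O(k^{-\infty})$ uniformly.

Define $N(k)=(N(\bar k)^\dagger)^{-1}\Upsilon(k)$ in the lower half-plane. The jump of $N$ across the real axis is then $O(k^{-\infty})$ uniformly, and
\[
N(k)=R_\pm+\frac1{2\pi i}\oint_{|s|=r}\frac{N(s)\,ds}{k-s}+\frac1{2\pi i}\int_{\R\setminus[-r,r]}\frac{N(s+i0)-N(s-i0)}{s-k}\,ds .
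\]
This gives the expansion. The third column of $N$ is $\mu_3^+$, so \eqref{rec} gives the last claim.
\end{proof}

\section{Riemann-Hilbert Problem}
The scattering data are the entries of the matrix $C$ in \eqref{M}.

\begin{thm}\label{RH}
$M$ is the only analytic matrix function on $D$ such that
\begin{itemize}
\item[(i)] $Me^{i\Theta}C^{-1}\Gamma^{-1}$ extends to an entire function of $k$ that is unitary on $\R$;
\item[(ii)] $M\to(R_+e_1,R_-e_2,e_3)$ as $k\to\infty$ in $D$.
\end{itemize}
The solution of \eqref{veq} is $u=2i\lim_{k\to\infty}k(M_{13},M_{23})^T$.
\end{thm}
\begin{proof}
For $M$, the function in (i) is $F_+$. If $M'$ is another solution, then $M'M^{-1}$ is entire and unitary on $\R$. It tends to $I$ in $\C^+$, and by reflection also in $\C^-$. So it equals $I$. The formula for $u$ is \eqref{rec}.
\end{proof}

Condition (i) contains the jump relation \eqref{jump}, the jump across $\Sigma$, and the pole conditions of all orders.

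All our estimates rest on the next lemma. A \emph{chart} in $\overline{\C^+}\cup\{\infty\}$ means an open disc in $\C^+$, a half-disc centered on $\R$, or a set $\{|k|>r\}$. Charts of the last two kinds include their real points.

\begin{lemma}\label{bound}
Let finitely many charts $U_j$ cover $\overline{\C^+}\cup\{\infty\}$. For each $n$ let $H_{n,j}$ be a bounded analytic matrix function on $U_j\cap\C^+$, continuous up to $U_j\cap\R$. Suppose that, with $c$ independent of $n$,
\[
\|H_{n,j}\|\le c\ \text{ on }U_j\cap\R,\qquad \|H_{n,j}\|\le c\|H_{n,l}\|\ \text{ on }U_j\cap U_l .
\]
Then the $H_{n,j}$ are bounded uniformly in $n$.
\end{lemma}
\begin{proof}
Let $\mathcal M_n=\max_j\sup\|H_{n,j}\|$, and suppose that $\mathcal M_n\to\infty$ along a subsequence. Consider a chart that meets $\R$. On each of its compact subsets the two-constants theorem gives $\|H_{n,j}\|\le c'\mathcal M_n^{\omega}$ with some $\omega<1$. So $H_{n,j}/\mathcal M_n\to0$ locally uniformly there. By the second hypothesis and Vitali's theorem, this spreads from chart to chart.

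Choose compact sets $U_j'\subset U_j$ that still form a cover. The second hypothesis gives $\mathcal M_n\le c\max_j\sup_{U'_j}\|H_{n,j}\|=o(\mathcal M_n)$, a contradiction.
\end{proof}

\begin{thm}
The solution of \eqref{SS}, \eqref{bc} exists for all $t\ge0$.
\end{thm}
\begin{proof}
Suppose that $t^*<\infty$, and take any $x_n\in\R$ and $t_n<t^*$. On the chart $|k|<3r$ use $H=F(x_n,t_n,k)F(x_n,0,k)^{-1}$. On the chart $|k|>2r$ use $M(x_n,t_n,k)$. On the overlap,
\[
M(x_n,t_n,k)=H\,M(x_n,0,k)\,e^{-i\Theta(0,t_n,k)}.
\]
The last two factors and their inverses are uniformly bounded there, by \eqref{volt}. Lemma \ref{bound} therefore bounds $M(x_n,t_n,k)$ for $|k|>2r$. By \eqref{phases}, $e^{\pm i(\eta-\theta)}$ is bounded there when $\pm x_n\ge0$. Lemma \ref{inf} now bounds $|u|+|u_x|$ on $\R\times[0,t^*)$, which is impossible.
\end{proof}

\section{Quasi-Periodic Solutions}
For $0<\kappa<1$ put $\beta_\kappa=\arcsin\kappa$, $\lambda_\kappa=\cos\beta_\kappa$ and $z_\kappa=e^{i\beta_\kappa}$. For real $\varphi$ define
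\begin{equation}\label{y}
y_\kappa(\varphi)=\big(\cos\varphi,\,0,\,-\sin(\varphi+\beta_\kappa)\big)^T\ \parallel\ \Gamma(z_\kappa)\big(-iz_\kappa^{-1}e^{-2i\varphi},\,0,\,1\big)^T .
\end{equation}
Every real line in the $(e_1,e_3)$-plane is spanned by such a vector.

Let $K=\{\kappa_j\}\subset(0,1)$ be finite, and put $y_j=y_{\kappa_j}(\varphi_j)$. The matrix $S_{jl}=y_j\cdot y_l/(\kappa_j+\kappa_l)$ is positive definite by the Schur product theorem. Define
\begin{equation}\label{W}
W_K(\varphi)=1+2\sum_{j,l}y_{j,1}(S^{-1})_{jl}\,y_{l,3},\qquad
\mathcal D_K(k)=I-i\sum_{j,l}\frac{y_j(S^{-1})_{jl}\,y_l^T}{k+i\kappa_l}.
\end{equation}
The function $W_K$ is real-analytic and $\pi$-periodic in each $\varphi_j$. We have $W_\emptyset=1$ and
\begin{equation}\label{W1}
W_{\{\kappa\}}(\varphi)=-1+\frac{2(1-\kappa^2)}{1+\kappa\sin(2\varphi+\beta_\kappa)},
\end{equation}
which oscillates between $1-2\kappa$ and $1+2\kappa$.

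The matrix $\mathcal D_K$ is the classical dressing matrix \cite{ZS}. It is unitary on $\R$, its determinant is $\prod_j(k-i\kappa_j)/(k+i\kappa_j)$, and $y_j$ spans the kernel of $\mathcal D_K(i\kappa_j)$. Also
\begin{equation}\label{Dexp}
\mathcal D_K\Gamma e_3=e_3+k^{-1}\big(W_K/2i,\,0,\,*\big)^T+O(k^{-2}).
\end{equation}
If $\varphi_j=\theta(x,t,z_{\kappa_j})+\mathrm{const}$, then $\mathcal D_K\Gamma e^{i\Theta}$ solves the Lax pair with $u=(W_K,0)^T$.

\begin{lemma}\label{osc}
Let $K\ne\emptyset$ and $\boldsymbol\lambda=(\lambda_{\kappa_j})$. Then
\[
\min_\varphi\int_0^1\big(W_K(\varphi+\xi\boldsymbol\lambda)^2-1\big)^2d\xi>0 .
\]
\end{lemma}
\begin{proof}
Otherwise, by analyticity, $W_K(\varphi+\xi\boldsymbol\lambda)$ equals $1$ or $-1$ for all $\xi\in\R$. Then $\mathcal D_K(\xi,k)=e^{\xi X_1}\mathcal D_K(0,k)e^{-\xi X_0}$, where $X_1$ is the Lax matrix of this constant. For $k=i\kappa$ with $\kappa>1$, both $X_0$ and $X_1$ have the distinct real eigenvalues $\kappa,\pm\sqrt{\kappa^2-1}$. The left side is bounded in $\xi$, so it is constant in $\xi$. By analyticity the same holds at $k=i\kappa_1$. But the kernel $y_1$ changes direction with $\xi$.
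\end{proof}

\section{Distribution of Discrete Spectrum}
\subsection{The Active Spectrum on a Ray}
For $v\in\R$ let $\vartheta_j(k)=\Theta_{jj}(v,1,k)$. The set $\mathcal V$ of \emph{exceptional velocities} consists of
\begin{itemize}
\item[$\blacktriangle$] the numbers $-6$, $3$ and $6$;
\item[$\blacktriangle$] those $v$ for which two of the $\Im\vartheta_j$ agree at a zero of $ab$ in $D$;
\item[$\blacktriangle$] the numbers $4\kappa^2$ and $12\kappa^2-6$ for each zero $i\kappa$ of $a$ with $0<\kappa<1$;
\item[$\blacktriangle$] the numbers $12\kappa^2-6$ for each zero $z_\kappa$ of $b$, and of $b_{31}$ if $b_{31}\not\equiv0$.
\end{itemize}
This set is finite, because $\lambda$ and $k\pm\lambda$ are non-real in $D$.

Let $v\notin\mathcal V$. The set $K(v)\subset(0,1)$ consists of the following numbers $\kappa$, each with a phase $\varphi_\kappa(x,t)$.
\begin{itemize}
\item[(a)] Every $\kappa$ at which $a(i\kappa)$ changes sign and for which $v$ lies between $4\kappa^2$ and $12\kappa^2-6$. Its phase is
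\[
\varphi_\kappa(x,t)=\sqrt{1-\kappa^2}\,\big(x-(2+4\kappa^2)t\big).
\]
\item[(b)] The number $\kappa_0=\sqrt{(6+v)/12}$, provided that $|v|<6$ and $a(i\kappa_0)<0$. Its phase is
\[
\varphi_{\kappa_0}(x,t)=-t\Big(\frac{6-x/t}3\Big)^{3/2}-\frac{\log t}{4\pi}\,\log\frac{|a|}{|b|^2}\bigg|_{k=i\sqrt{(6+x/t)/12}} .
\]
\end{itemize}
Now fix a sequence with $t_n\to\infty$ and $v_n=x_n/t_n\to v$, such that $\varphi_\kappa(x_n,t_n)\to\varphi_\kappa^*$ modulo $\pi$ for each $\kappa\in K(v)$. Write $M_n=M(x_n,t_n,\cdot)$. We often drop the index from $x_n$ and $t_n$, and all bounds are meant for large $n$.

\subsection{Local Parametrices}
\begin{prop}\label{par}
For each $p\in\C^+\cup\{0\}$ there are an arbitrarily small disc $U_p$ centered at $p$ and matrices $P_n$ on $(U_p\cap D)\setminus\{p\}$ with the following properties.
\begin{itemize}
\item[(P1)] $M_nP_n^{-1}$ extends analytically to $U_p$. It is invertible there if $p\ne0$, and uniformly bounded on $U_p\cap\R$ if $p=0$.
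\item[(P2)] $P_n^{\pm1}$ are uniformly bounded outside any neighborhood of $p$. For all but finitely many $p$, they are uniformly bounded on all of $U_p\cap D$.
\item[(P3)] $P_n\to Z_p\Gamma d_p$ pointwise, where $d_p$ is diagonal and depends only on $v$, and $Z_p$ is analytic in $U_p$. The matrix $Z_p$ is invertible unless $p=i\kappa$ with $\kappa\in K(v)$. In that case $\det Z_p$ has only a simple zero at $p$, and $\ker Z_p(p)$ is spanned by
\[
\Gamma(z_\kappa)\big(c_\kappa e^{-2i\varphi_\kappa^*},0,1\big)^T,
\]
where $c_\kappa\ne0$ depends only on $v$.
\end{itemize}
\end{prop}

The proof uses two lemmas. The first handles embedded zeros of any order.

\begin{lemma}\label{pade}
Let $s=\lambda-\lambda_\kappa$, where $v\ne12\kappa^2-6$, and let $h_n=h_0(s)e^{-2i\theta}$ with $h_0$ analytic and zero-free near $s=0$. Let $\mathcal L_n$ be the module of analytic row vectors $(f,g)$ with $g\equiv h_nf \pmod{s^m}$. Then $\mathcal L_n$ is generated by the rows of a polynomial matrix that equals
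\[
s^lI+o(1)\ \ \text{if }m=2l,\qquad s^l\begin{pmatrix}1&(-1)^lh_n(0)\\0&s\end{pmatrix}+o(1)\ \ \text{if }m=2l+1 .
\]
\end{lemma}
\begin{proof}
Since $|h_n(0)|$ is constant, we may assume that $h_n(0)=1$. The number $h_n'(0)=-2it(v_n-12\kappa^2+6)+O(1)$ tends to infinity. In the variable $w=h_n'(0)s$, the Taylor coefficients of $h_n$ tend to those of $e^w$.

The Pad\'e table of $e^w$ is normal \cite{BG}. That is, the conditions
\[
\deg g\le j,\qquad \deg f\le j',\qquad f(0)=1,\qquad g-fe^w=O(w^{j+j'+1})
\]
form a nonsingular linear system, and its solution has exactly these degrees. For $j=j'$ one has $g(w)=f(-w)$. Hence the $[j/j']$ pairs $(f,g)$ of $h_n$ exist and converge to those of $e^w$.

Return to the variable $s$ and divide each pair by its leading coefficient. All lower coefficients then tend to zero. For $m=2l$, the pairs $[l-1/l]$ and $[l/l-1]$ lie in $\mathcal L_n$ and tend to $(s^l,0)$ and $(0,s^l)$. For $m=2l+1$, the pairs $[l/l]$ and $[l+1/l]$ lie in $\mathcal L_n$ and tend to $s^l(1,(-1)^l)$ and $(0,s^{l+1})$. In both cases the determinant has degree at most $m$ and is divisible by $s^m$. It is therefore a nonzero multiple of $s^m$, and the two rows generate $\mathcal L_n$.
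\end{proof}

The second lemma is the classical parabolic cylinder model \cite{Its,DZ}; for complex exponents see \cite[Chapter 9]{FIKN} and \cite{RS}. Here $\sigma_3=\diag(1,-1)$.

\begin{lemma}\label{pc}
Let $\rho,\rho^*,\nu\in\C$ satisfy $\rho\rho^*\ne0$ and $1-\rho\rho^*=e^{-2\pi\nu}$. Put $\mathcal T_+=\left(\begin{smallmatrix}1&0\\ \rho&1\end{smallmatrix}\right)$ and $\mathcal T_-=\left(\begin{smallmatrix}1&\rho^*\\0&1\end{smallmatrix}\right)$. There is an entire matrix $\Psi(\zeta)$ of determinant one, analytic in the parameters, such that
\[
\Psi\mathcal T_\pm=\Big[I+\frac1\zeta\begin{pmatrix}0&c_{12}\\c_{21}&0\end{pmatrix}+O(\zeta^{-2})\Big]\zeta^{i\nu\sigma_3}e^{-i\zeta^2\sigma_3/4}\,\mathcal S,\qquad c_{12}c_{21}=\nu,
\]
as $\zeta\to\infty$ with $\pm\Im\zeta\ge0$, locally uniformly in the parameters. Here $\mathcal S=I$ for $\pi/4\le|\arg\zeta|\le3\pi/4$. In each of the other four sectors, $\mathcal S$ is a constant unipotent triangular matrix for which $e^{-i\zeta^2\sigma_3/4}\mathcal Se^{i\zeta^2\sigma_3/4}$ is bounded.
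\end{lemma}

\begin{proof}[Proof of Proposition \ref{par}]
We write $\simeq$ for equality up to a left factor that is analytic and invertible in $U_p$. Conjugation by $e^{i\Theta}$ multiplies $E_{jl}$ by $e^{i(\Theta_{jj}-\Theta_{ll})}$, which is exponentially small where $\Im\vartheta_j>\Im\vartheta_l$.

\smallskip\noindent\emph{1. Points of $D$.}
If $ab(p)\ne0$, take $P_n=d_p=I$ and $Z_p=\Gamma^{-1}$. Otherwise the numbers $\Im\vartheta_j(p)$ are distinct. Row reduction over the ring of analytic germs at $p$ gives $C\simeq d_p\mathcal N$. Here $d_p=\diag((k-p)^{m_j})$, and $\mathcal N$ is meromorphic and unipotent, with $\mathcal N_{jl}=0$ whenever $\Im\vartheta_j(p)<\Im\vartheta_l(p)$. By \eqref{M} we may take $P_n=d_pe^{i\Theta}\mathcal Ne^{-i\Theta}$, which tends to $d_p$. Again $Z_p=\Gamma^{-1}$.

\smallskip\noindent\emph{2. Ordinary points of the cut.}
Let $p=i\kappa\in\Sigma$ with $v\ne12\kappa^2-6$, and suppose that $a(p)\ne0$ or $p=0$. By \eqref{gen} this includes $p=i$. Call $p$ a \emph{right} point if $v>12\kappa^2-6$, and a \emph{left} point otherwise. We have
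\[
\Im\theta=t\,\Im\lambda\,\big(v_n-6+12(\Re\lambda)^2-4(\Im\lambda)^2\big).
\]
So near a right point $e^{2i\theta}$ is bounded in $D$ and tends to zero. Near a left point the same is true of $e^{-2i\theta}$. Take $P_n=G_+^{-1}M_n$ at a right point and $P_n=G_-^{-1}M_n$ at a left point. Lemma \ref{G} gives the claims, with $Z_p=I$ and
\begin{equation}\label{dp}
d_p=\diag(b,1,1)\ \ \text{(right)},\qquad d_p=\diag(1,1,b/a)\ \ \text{(left)}.
\end{equation}

In the two remaining cases $p=i\kappa$ with $0<\kappa<1$. We use the branch of $\lambda$ with $\Re\lambda>0$, which is analytic in $U_p$, and put $s=\lambda-\lambda_\kappa$. Let $\Gamma_\circ$ be $\Gamma$ on this branch, while $\Gamma$ keeps its meaning on $D$. By Lemma \ref{sym}, $\Gamma_\circ^{-1}\Gamma$ equals $I$ on the right half of $U_p$ and $\Pi$ on the left half.

\smallskip\noindent\emph{3. Embedded zeros.}
Let $a$ vanish to order $m$ at $p$. Since $\det A=1$, \eqref{cutsym} shows that $a_{12},a_{32},a_{21},a_{23}$ are all nonzero at $p$. Row operations give
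\begin{align*}
C_+&=\diag(1,a,1)(I+a_{12}E_{12}+a_{32}E_{32})\simeq\begin{pmatrix}a&0&0\\0&1&0\\-\frac{a_{32}}{a_{12}}&0&1\end{pmatrix}\Big(I+\frac{E_{21}}{a_{12}}\Big),\\
C_-&=\diag(a,1,a)(I-a_{21}E_{21}-a_{23}E_{23})\simeq\begin{pmatrix}1&0&\frac{a_{23}}{a_{21}}\\0&a&0\\0&0&a\end{pmatrix}\Big(I-\frac{E_{12}}{a_{21}}\Big).
\end{align*}
At $p$, conjugation by $e^{i\Theta}$ multiplies $E_{12}$ and $E_{32}$ by factors of modulus $e^{-\kappa(v_n-4\kappa^2)t}$, and $E_{21}$ and $E_{23}$ by their reciprocals.

Use $C_+$ at a right point and $C_-$ at a left point. Of the two factorizations, choose the one whose last factor becomes $I+O(e^{-ct})$ in $U_p$. This is the second one exactly when $v$ lies between $4\kappa^2$ and $12\kappa^2-6$. In that case, after conjugation, the rows of the $(1,3)$ block of the first factor generate $\mathcal L_n$, with $h_0=-a_{12}/a_{32}$ or $h_0=a_{23}/a_{21}$. We replace this block by the polynomial matrix of Lemma \ref{pade}.

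In every case we obtain $G_\pm\simeq\mathcal P_n(I+O(e^{-ct}))\Gamma_\circ^{-1}$, and we take
\[
P_n=\mathcal P_n\,(I+O(e^{-ct}))\,\Gamma_\circ^{-1}\,G_\pm^{-1}M_n .
\]
The matrices $\mathcal P_n$ are bounded, and they converge to $Z\,\diag(g,g_2,g)$ with $g,g_2$ analytic in $k$. Here $Z=I$ unless $\kappa\in K(v)$. If $\kappa\in K(v)$, then $m=2l+1$ and the $(1,3)$ block of $Z$ is $\left(\begin{smallmatrix}1&h\\0&s\end{smallmatrix}\right)$, with $h=(-1)^lh_0(0)e^{-2i\varphi^*_\kappa}$.

The matrix $\diag(g,g_2,g)$ commutes with $\Gamma_\circ^{-1}\Gamma$. So (P1)--(P3) hold, with $Z_p=Z\Gamma_\circ^{-1}$ and with $d_p$ equal to \eqref{dp} times $\diag(g,g_2,g)$.

\smallskip\noindent\emph{4. The stationary point.}
Let $|v|<6$ and $p=i\kappa_0$. Put $M^\circ=M_n\Gamma^{-1}\Gamma_\circ$. Its middle column is $\mu_2^-$. By Lemma \ref{sym}, its outer columns for $\pm\Im\lambda>0$ are
\[
(\psi_1^+,\psi_3^+)\,\mathcal T_\pm e^{i\theta\sigma_3}d^\pm,\qquad d^+=\diag(b,1),\quad d^-=\diag(1,b_{11}),
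\]
where $\rho=-b_{31}/b$ and $\rho^*=-b_{13}/b_{11}$. The function
\begin{equation}\label{tau}
\tau(\lambda):=1-\rho\rho^*=\frac a{b\,b_{11}}
\end{equation}
is even in $\lambda$ and equals $a/|b|^2$ on the cut. Let $\nu(\lambda)=-\frac1{2\pi}\log\tau$. We choose the branch so that, for real $\lambda$, $\Im\nu=0$ if $a(p)>0$ and $\Im\nu=\frac12$ if $a(p)<0$. Shrink $U_p$ so that $\Im\nu$ stays within $\frac18$ of this value.

With $\lambda_n=\sqrt{(6-v_n)/12}$ we have
\[
\theta=-8\lambda_n^3t+\zeta^2/4,\qquad \zeta=\sqrt t\,\omega,\qquad \omega=4(\lambda-\lambda_n)\sqrt{\lambda+2\lambda_n}.
\]
Apply Lemma \ref{pc} with the parameters $\rho(\lambda),\rho^*(\lambda),\nu(\lambda)$. If $b_{31}\equiv0$, then $\nu=0$ and we take $\Psi=e^{-i\zeta^2\sigma_3/4}$. Put $\varpi=e^{-8i\lambda_n^3t}\,t^{i\nu/2}$ and
\[
\hat P_n=\mathcal E_n\varpi^{-\sigma_3}\Psi(\zeta)\mathcal T_\pm e^{i\theta\sigma_3}d^\pm
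=\mathcal E_nY_n\,\omega^{i\nu\sigma_3}\big(e^{-i\theta\sigma_3}\mathcal Se^{i\theta\sigma_3}\big)d^\pm .
\]
Here $Y_n$ is the square bracket of Lemma \ref{pc} conjugated by $\varpi^{-\sigma_3}$, and $\mathcal E_n$ is an analytic unipotent matrix chosen below.

Embed $\hat P_n$ as the $(1,3)$ block of a $3\times3$ matrix with middle entry $1$, and set $P_n=\hat P_n\Gamma_\circ^{-1}\Gamma$. The outer columns of $M_nP_n^{-1}$ are $(\psi_1^+,\psi_3^+)\Psi^{-1}\varpi^{\sigma_3}\mathcal E_n^{-1}$. Since $a(p)\ne0$, this proves (P1). The factor $e^{-i\theta\sigma_3}\mathcal Se^{i\theta\sigma_3}$ is bounded and tends to $I$ off the cut. It remains to examine $\mathcal E_nY_n$ outside a neighborhood of $p$.

If $a(p)>0$, then $Y_n=I+O(t^{-3/8})$, and we take $\mathcal E_n=I$. If $a(p)<0$, then
\[
Y_n=I+\frac{g_n}\omega E_{12}+O(t^{-3/8}),\qquad g_n=c_{12}\varpi^{-2}t^{-1/2}=O(t^{1/8}).
\]
In this case put
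\begin{gather*}
h_n=\frac{g_n(\lambda_n)}{\omega'(\lambda_n)}=\frac{c_{12}(\lambda_n)}{\omega'(\lambda_n)}\,e^{-2i\varphi_{\kappa_0}(x_n,t_n)},\\
\mathcal E_n=I-\Big(\frac{g_n}\omega-\frac{h_n}{\lambda-\lambda_n}\Big)E_{12}.
\end{gather*}
Then $\mathcal E_n$ is analytic in $U_p$. The numbers $h_n$ have a limit $h$, and $h\neq0$ because $c_{12}c_{21}=\nu\ne0$. Therefore
\[
\mathcal E_nY_n=I+\frac{h_n}{\lambda-\lambda_n}E_{12}+O(t^{-1/4})\ \longrightarrow\ \begin{pmatrix}1&h\\0&s\end{pmatrix}\diag(1,s^{-1}).
\]
This gives (P2) and (P3), with $Z_p=Z\Gamma_\circ^{-1}$ and $Z$ of the same form as in step 3. The outer entries of $d_p$ are those of $\omega^{i\nu\sigma_3}d^\pm$, multiplied by $\diag(1,s^{-1})$ if $a(p)<0$, and interchanged on the left half of $U_p$.
\end{proof}

\section{Long-Time Asymptotics}
\begin{thm}\label{main}
Let $q$ solve \eqref{SS} with smooth initial data satisfying \eqref{bc} and \eqref{gen}. Let $\mathcal V$, $K(v)$ and $\varphi_\kappa$ be as in section 7.1, and let $W_K$ be given by \eqref{W}. For every $v$ outside the finite set $\mathcal V$ there are a sign $\sigma(v)$ and real constants $\phi_\kappa(v)$ such that, as $t\to\infty$ and $x/t\to v$,
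\[
q(x,t)=\sigma(v)\,q_\pm\,W_{K(v)}\Big(\big(\varphi_\kappa(x,t)+\phi_\kappa(v)\big)_{\kappa\in K(v)}\Big)+o(1).
\]
The boundary value is $q_+$ for $v>3$ and $q_-$ for $v<3$.
\end{thm}

The constants $\sigma$ and $\phi_\kappa$ are determined by a scalar RH problem, which we solve first.

\subsection{The Scalar Problem}
We say that a function has \emph{power growth} at a point if, near that point, it is bounded by a negative power of the distance to it. At $\infty$ we use $1/|k|$ as the distance.

\begin{lemma}\label{refl}
Let $\mathcal D$ be analytic in $\C^+$, with continuous unitary boundary values on $\R$ outside a finite set. Suppose that $\mathcal D^{\pm1}$ have power growth at the points of this set and at $\infty$. Then $\mathcal D$ is rational. If it is invertible throughout $\C^+$, it is constant.
\end{lemma}
\begin{proof}
The formula $(\mathcal D(\bar k)^\dagger)^{-1}$ continues $\mathcal D$ meromorphically to $\C^-$. The remaining singularities are at most poles. They are removable because $\mathcal D$ is bounded on $\R$. In the invertible case there are no poles in $\C^-$ either.
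\end{proof}

Let $\mathcal F\subset\R$ consist of $0$, the real zeros of $ab$, and the points where two of the derivatives $\vartheta_j'$ agree. This set is finite. On $\R\setminus\mathcal F$ the matrix $V$ in \eqref{jump} is positive definite, so it has a Cholesky factorization
\begin{equation}\label{chol}
V=\mathcal N^\dagger J^2\mathcal N .
\end{equation}
Here $J$ is positive and diagonal, and $\mathcal N$ is unipotent with $\mathcal N_{jl}=0$ whenever $\vartheta_j'<\vartheta_l'$. Both are real-analytic. Since $V$ is bounded and $\det V=|\gamma ab|^2$, we have $c|ab|\le J_{jj}\le1/c$.

\begin{lemma}\label{scalar}
There is a diagonal analytic matrix $d$ on $D$, depending only on $v$, with the following properties.
\begin{itemize}
\item[(i)] For each $p\in\C^+$,
\[
d_pd^{-1}=\diag\big(g(-1/z),\,g_2(k),\,g(z)\big).
\]
Here $g_2$ is analytic and nonzero at $p$, and $g$ is analytic and nonzero at the points $z$ lying over $p$.
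\item[(ii)] $d$ is continuous up to $\R\setminus\mathcal F$, and $d^\dagger\Upsilon d=J^2$ there.
\item[(iii)] $d^{\pm1}$ have power growth at the points of $\mathcal F\cup\{\infty\}$.
\item[(iv)] $\overline{d(-\bar k)}=d(k)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\lambda_0=\sqrt{(6-v)/12}$ for $|v|<6$. Let $\lambda_0=1$ for $v<-6$, and $\lambda_0=0$ for $v>6$. With $\tau$ from \eqref{tau}, and $\arg\tau\in\{0,-\pi\}$, put
\[
\delta(\lambda)=\exp\Big(-\frac1{2\pi i}\int_{-\lambda_0}^{\lambda_0}\frac{\log\tau(\xi)}{\xi-\lambda}\,d\xi\Big),\qquad
d^0=\diag\big(b\,\delta(-\lambda),\,1,\,\delta(\lambda)\big).
\]
Then $\delta(\lambda+i0)=\delta(\lambda-i0)/\tau(\lambda)$ on $(-\lambda_0,\lambda_0)$. The function $\log|\delta|$ is a Poisson integral of $\log|\tau|$ plus a conjugate Poisson integral of the step function $\arg\tau$. Hence $\delta^{\pm1}$ have power growth at $\pm\lambda_0$ and at the zeros and poles of $\tau$.

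We check that $d_p(d^0)^{-1}$ has the form in (i) with meromorphic $g$ and $g_2$. For $p\in D$ this is clear. On the cut we regard $g$ as a function of $\lambda$.
\begin{itemize}
\item[$\blacktriangle$] At a right point, \eqref{dp} gives $g=1/\delta$.
\item[$\blacktriangle$] At a left point, $g=b/(a\delta)$ for $\Im\lambda>0$ and $g=1/(b_{11}\delta)$ for $\Im\lambda<0$. These two expressions match by the jump of $\delta$.
\item[$\blacktriangle$] At an embedded zero, the same functions are multiplied by an analytic function of $k$.
\item[$\blacktriangle$] At the stationary point, $g(\pm\lambda)=\omega^{\mp i\nu}/\delta(\pm\lambda)$ for $\lambda$ near $\lambda_0$, apart from a possible factor $s^{-1}$. Numerator and denominator have the same jump, since $\tau$ is even.
\end{itemize}
In each case $g$ is single-valued in a punctured neighborhood and has power growth, so it is meromorphic. In total, only finitely many zeros and poles occur.

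Now multiply $d^0$ by $\diag(f(-1/z),f_2(k),f(z))$, where $f$ and $f_2$ are functions on the upper half-planes of $z$ and $k$. Each is a quotient of finite Blaschke products times an outer function. The Blaschke factors are chosen to cancel the zeros and poles just found, which gives (i). The outer factors are chosen with the boundary moduli required by (ii). These moduli are piecewise real-analytic, and they and their reciprocals have power growth at finitely many points. So the outer factors exist, and (ii) and (iii) hold.

By Lemma \ref{refl}, conditions (i)--(iii) determine $f$ and $f_2$ up to unimodular constants. By Lemma \ref{sym}, these conditions are invariant under $d(k)\mapsto\overline{d(-\bar k)}$. At $i\kappa_0$ with $a(i\kappa_0)<0$, one uses here that $\overline{\nu(\bar\lambda)}=\nu(\lambda)-i$. A suitable choice of the two constants therefore gives (iv).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
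It suffices to show that every sequence with $t_n\to\infty$ and $x_n/t_n\to v$ has a subsequence along which the formula holds, with constants depending only on $v$. So we may assume the setting of section 7.

\smallskip\noindent\emph{Step 1: uniform bounds.}
Let $\mathcal X$ be the finite set consisting of $0$ and the points where the second assertion of (P2) fails. Cover $\overline{\C^+}\cup\{\infty\}$ by finitely many charts of two kinds:
\begin{itemize}
\item[$\blacktriangle$] the sets $U_p\cap\overline{\C^+}$, with $H_n=M_nP_n^{-1}$;
\item[$\blacktriangle$] charts around real points $p\ne0$ and around $\infty$, disjoint from $\Sigma$, with $H_n=M_n$.
\end{itemize}
Choose the cover so that each point of $\mathcal X$ has a neighborhood that meets only its own chart. On overlaps, all the $H_n$ then have norms comparable to $\|M_n\|$, by (P2). On $\R$ they are uniformly bounded.

By Lemma \ref{bound}, $M_n$ is uniformly bounded outside any neighborhood of $\mathcal X$, and $M_nP_n^{-1}$ is uniformly bounded near $p=0$. By (P2) and the maximum principle, $M_nP_n^{-1}$ is uniformly bounded near every other $p$ as well.

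Pass to a subsequence with $M_n\to M_*$ locally uniformly in $D$. Then $\det M_*=\gamma ab$ and $\overline{M_*(-\bar k)}=M_*(k)$. Near each $p$,
\begin{equation}\label{local}
M_*=H_pZ_p\Gamma d_p ,
\end{equation}
with $H_p$ bounded and analytic. For $p\ne0$ the matrix $H_p$ is invertible, by Hurwitz's theorem.

\smallskip\noindent\emph{Step 2: the real axis.}
Let $k_1\in\R\setminus\mathcal F$. In a small upper half-disc around $k_1$, the matrix $e^{i\Theta}\mathcal N^{-1}e^{-i\Theta}$ is bounded and tends to $I$, where $\mathcal N$ is taken from \eqref{chol}. Hence
\[
M_n\,e^{i\Theta}\mathcal N^{-1}e^{-i\Theta}J^{-1}
\]
and its inverse are uniformly bounded there. By \eqref{jump} this matrix is unitary on the diameter. It therefore extends by reflection to a uniformly bounded sequence in the full disc, and this sequence converges. So $M_*$ is continuous up to $\R\setminus\mathcal F$, and $M_*^\dagger M_*=J^2$ there.

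\smallskip\noindent\emph{Step 3: identification of the limit.}
Put $\mathcal D=M_*d^{-1}\Gamma^{-1}$. The matrix
\[
\Gamma\,\diag\big(g(-1/z),g_2,g(z)\big)\,\Gamma^{-1}
\]
is invariant under $z\mapsto-1/z$, and it is bounded at $z=i$. So it is an analytic and invertible function of $k$ near $p$. By \eqref{local} and Lemma \ref{scalar}(i), $\mathcal D$ is analytic in all of $\C^+$. It is invertible except at the points $i\kappa$ with $\kappa\in K(v)$. There its determinant has simple zeros, and its kernel is spanned by
\[
\Gamma(z_\kappa)\Big(\frac{g(z_\kappa)}{g(-1/z_\kappa)}\,c_\kappa e^{-2i\varphi^*_\kappa},\,0,\,1\Big)^T .
\]
By Lemma \ref{scalar}(iv), $\mathcal D$ is real on the imaginary axis, so this kernel is a real line. Comparison with \eqref{y} gives
\[
\frac{g(z_\kappa)}{g(-1/z_\kappa)}\,c_\kappa=-iz_\kappa^{-1}e^{-2i\phi_\kappa}
\]
for a real $\phi_\kappa$ that depends only on $v$. The kernel is thus spanned by $y_\kappa(\varphi_\kappa^*+\phi_\kappa)$.

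Let $\mathcal D_K$ be the matrix \eqref{W} with $K=K(v)$ and these phases. Then $\mathcal D\mathcal D_K^{-1}$ is analytic and invertible in $\C^+$. It is unitary on $\R\setminus\mathcal F$, by Step 2 and Lemma \ref{scalar}(ii). It and its inverse have power growth at $\mathcal F\cup\{\infty\}$, by Step 1 and Lemma \ref{scalar}(iii). Lemma \ref{refl} gives
\[
M_*=\mathcal U\,\mathcal D_K\Gamma d
\]
with a constant unitary matrix $\mathcal U$.

\smallskip\noindent\emph{Step 4: reconstruction.}
By \eqref{phases}, for large $k\in D$ we have
\[
\Im(\eta-\theta)=t\,\Im(-1/z)\,\big(v_n-3+O(|z|^{-2})\big).
\]
Take the sign for which $\pm(v-3)>0$. For large $r$, the function $e^{\pm i(\eta-\theta)}$ is then bounded on $\Omega_r$ and tends to zero in its interior. So Lemma \ref{inf} applies, and we may assume that $u(x_n,t_n)\to u_*$.

The limit of $N_\pm$ is $N_*=\mathcal U\mathcal D_K\Gamma\tilde d$, where $\tilde d=d\,\diag(1/b,1/a,1)$ for the upper sign and $\tilde d=d\,\diag(1/a,1,1)$ for the lower sign. The expansion in Lemma \ref{inf} is uniform, so it passes to the limit. As $k\to i\infty$,
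\[
N_*\to R_\pm,\qquad N_*e_3=e_3+k^{-1}(u_*/2i,\,*)^T+O(k^{-2}).
\]
Since $\mathcal D_K\Gamma\to I$, we get $\mathcal U=R_\pm\,\tilde d(i\infty)^{-1}$. The matrix $\tilde d(i\infty)$ is diagonal, real and unitary. So it equals $\diag(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ with signs $\varepsilon_j$ that depend only on $v$.

Divide the first two components of $N_*e_3$ by the third, and use \eqref{Dexp}. This gives
\[
u_*=\varepsilon_1\varepsilon_3\,W_K(\varphi^*+\phi)\,u_\pm ,
\]
which is the claim with $\sigma=\varepsilon_1\varepsilon_3$. \hfill$\Box$

\subsection{Criterion for Decay}
\begin{cor}\label{crit}
Under the assumptions of Theorem \ref{main} the following alternative holds.
\begin{itemize}
\item[(i)] If $a(i\kappa)\ge0$ for all $\kappa\in(0,1)$, then $q(x,t)\to\sigma(v)q_\pm$ as $t\to\infty$ and $x/t\to v$, for every $v\notin\mathcal V$.
\item[(ii)] Otherwise there is an open interval of velocities $v$ for which
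\[
\liminf_{t\to\infty}\int_{vt}^{vt+1}\big(|q|^2-\tfrac12\big)^2dx>0 .
\]
Consequently
\[
\liminf_{t\to\infty}\frac1t\int_\R\big(|q|^2-\tfrac12\big)^2dx>0 .
\]
\end{itemize}
For fixed $q_\pm$ and $L$, the data in case (ii) form a relatively open set in the $L^1$ topology.
\end{cor}
\begin{proof}
In case (i), $K(v)$ is always empty. In case (ii), $\kappa_0\in K(v)$ for all $v$ in some interval disjoint from $\mathcal V$. Uniformly for $0\le\xi\le1$,
\[
\varphi_\kappa(vt+\xi,t)=\varphi_\kappa(vt,t)+\lambda_\kappa\xi+o(1).
\]
Theorem \ref{main} and Lemma \ref{osc} then give the first inequality. Integrating it over $v$ with Fatou's lemma gives the second. Openness follows from \eqref{ode}.
\end{proof}

Suppose that $q$ resolved into a background of modulus $1/\sqrt2$, finitely many localized solitons or breathers, and uniformly decaying radiation. Then $|q|$ would tend to $1/\sqrt2$ near all but finitely many rays. In case (ii), therefore, soliton resolution fails.

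\section{Examples}
\subsection{Case I: A Phase Step}
Let $q(x,0)=f(x/\epsilon)$, where $f$ is smooth and satisfies \eqref{bc}. By \eqref{ode}, $a=\cos\Delta+O(\epsilon)$ uniformly on $\Sigma$. For small $\epsilon$ there is thus a sharp threshold. A phase jump with $|\Delta|<\pi/2$ leaves no wave on any non-exceptional ray. A jump with $\pi/2<|\Delta|\le\pi$ fills the sector $|x|<6t$ with the modulated wave $W_{\{\kappa_0\}}$.

This example also shows that the condition $a(i)\ne0$ is dense when $\cos\Delta\neq0$. Along the line segment from any initial datum to a steep step, $a(i)$ is an analytic function of the parameter, and it is not identically zero.

\subsection{Case II: A Phase Box}
Let $q_+=q_-=1/\sqrt2$. Let $q(x,0)=i/\sqrt2$ for $0<x<\ell$, and $q(x,0)=1/\sqrt2$ elsewhere. On the box, the second component of $\mathbf w$ in \eqref{ode} solves $w''+2\kappa w'+w=0$ with $w(0)=1$ and $w'(0)=0$. Hence
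\[
a(i\sin\beta)=e^{-\ell\sin\beta}\,\frac{\cos(\ell\cos\beta-\beta)}{\cos\beta},\qquad a(i)=(1+\ell)e^{-\ell}.
\]
The zeros inside the cut are simple. There is one for each integer $j\ge0$ with $(j+\frac12)\pi<\ell$. If $\cos\ell\ne0$, the same zero pattern holds for all smooth data that are sufficiently close in $L^1$, and Theorem \ref{main} applies to those data.

For $\ell=\pi$ there is a single zero $i\kappa_1$, with $\kappa_1^2<\frac12$, and $a<0$ below it. For $v\notin\mathcal V$ we obtain
\[
K(v)=\begin{cases}\{\sqrt{(6+v)/12}\},&-6<v<12\kappa_1^2-6,\\ \{\kappa_1\},&12\kappa_1^2-6<v<4\kappa_1^2,\\ \emptyset,&\text{otherwise}.\end{cases}
\]
So a uniform periodic train extends behind the ray $x=4\kappa_1^2t$ and continues as a modulated train down to $x=-6t$. For general $\ell$, every zero with $\beta<\pi/4$ is active on the rays near $x=0$. The number of phases on these rays grows without bound as $\ell\to\infty$.

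\subsection{Case III: Small Perturbations}
Take a real $g\in C_c^\infty(\R)$ with $\int g=\pi$, and let
\[
q(x,0)=\frac1{\sqrt2}\big(1+2i\epsilon g(\epsilon x)\cos x\big).
\]
The perturbation is $O(\epsilon^{1/2})$ in every $H^s$. In \eqref{ode} with $\kappa=0$, write $\mathbf w=(w_1,w_2)$ and $Y=(w_1+iw_3)e^{ix}$. Then
\[
Y'=-i\epsilon g(\epsilon x)(1+e^{2ix})w_2,\qquad w_2'=\epsilon g(\epsilon x)\,\Im\big((1+e^{-2ix})Y\big),
\]
with initial values $Y=0$ and $w_2=1$. One integration by parts and Gronwall's inequality show that the terms containing $e^{\pm2ix}$ contribute $O(\epsilon)$. Hence $w_2=\cos\int_{-\infty}^{\epsilon x}g+O(\epsilon)$, and so
\[
a(0)=-1+O(\epsilon).
\]
After an arbitrarily small further change we may assume that $a(i)\ne0$, by section 9.1. Corollary \ref{crit}(ii) then applies. Thus every $H^s$ neighborhood of the constant background contains smooth, compactly supported perturbations that generate non-decaying wave trains, and for which $\big\||q|^2-\frac12\big\|_{L^2}\ge c\sqrt t$ for all large $t$, with some $c>0$ depending on the data.

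\end{document}
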